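\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\1}{\mathbf{1}}
\newcommand{\pp}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathbb{R}^5_+}
\newcommand{\cHS}{\overline{\mathbb{R}^5_+}}
\newcommand{\oo}{\mathfrak{o}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\title[A short construction of blow-ups with multiple rates]{A short construction of Type II blow-ups with multiple rates for the five-dimensional heat equation with critical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

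\begin{document}

\begin{abstract}
We study the energy-critical problem
\[
\pp_t u=\Delta u \mbox{ \ in \ } \HS\times(0,T),\qquad -\pp_{x_5}u=|u|^{\frac23}u \mbox{ \ on \ } \pp\HS\times(0,T).
\]
Wei, Ye, Zeng and Zhang proved that one solution can blow up at finitely many prescribed boundary points, with an independently prescribed type II rate $(T-t)^{-3l_i-3}$ at each of them. We give a short, self-contained proof of their theorem in full. A small damping term reduces the linear theory of the inner problem to an $L^2$ energy estimate. A Taylor expansion of the heat kernel reduces the outer problem, for all points and all rates together, to a bound for one heat potential.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

This paper concerns finite-time singularities of
\begin{equation}\label{eq}
\pp_t u=\Delta u \mbox{ \ in \ } \HS\times(0,T),\qquad -\pp_{x_5}u=f(u):=|u|^{\frac23}u \mbox{ \ on \ } \pp\HS\times(0,T),
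\end{equation}
where $x=(\tilde x,x_5)\in\HS=\R^4\times(0,\infty)$. The power $5/3$ is critical for the Sobolev trace embedding. A blow-up at time $T$ is of type I if $(T-t)^{3/4}\|u(\cdot,t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

The interior analogue of \eqref{eq} is the critical Fujita equation $\pp_tu=\Delta u+|u|^{\frac4{n-2}}u$. Filippas, Herrero and Vel\'azquez \cite{FHV} predicted its type II rates in low dimensions by matched asymptotics. Schweyer \cite{Sch} gave a rigorous example for $n=4$. For $n=5$, del Pino, Musso and Wei \cite{dPMW} obtained the slowest rate, Harada \cite{Har} the faster ones, and Zhang and Zhao \cite{ZZ} different rates at different points.

For nonlinear boundary conditions, Quittner \cite{Q} showed that positive solutions in bounded domains have only type I blow-up when the power is subcritical. For the critical power, type II solutions were constructed by Wei, Ye, Zeng and Zhang \cite{WYZZ} in $\HS$ and by Fang, Wei and Zheng \cite{FWZ} in $\R^4_+$. Our purpose is to give a simpler proof of the main theorem of \cite{WYZZ}. We know of no earlier proof other than the original one.

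Two families of explicit functions enter the statement. The first is generated by the stationary solution
\begin{equation}\label{U}
U(y)=3^{\frac32}\big[|\tilde y|^2+(1+y_5)^2\big]^{-\frac32}
\end{equation}
of \eqref{eq}. The second, taken from \cite{FHV}, is
\begin{equation}\label{Theta}
\Theta_l(x,t)=-\frac{(T-t)^l}{L_l(0)}\,L_l\Big(\frac{|x|^2}{4(T-t)}\Big),\qquad L_l(r)=r^{-\frac32}e^r\frac{d^l}{dr^l}\big(r^{\frac32+l}e^{-r}\big),\qquad l\in\mathbb N=\{0,1,\dots\}.
\end{equation}
Thus $\Theta_l$ is a homogeneous polynomial of degree $l$ in $(|x|^2,T-t)$, and $\Theta_l(0,t)=-(T-t)^l$. It solves the heat equation by Laguerre's equation $rL_l''+(\frac52-r)L_l'+lL_l=0$. We also fix a smooth radial function $\eta$ with $0\le\eta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\begin{theorem}\label{main}
Let $q^{[1]},\dots,q^{[\oo]}\in\pp\HS$ be distinct, let $l_1,\dots,l_\oo\in\mathbb N$ be arbitrary, and put $\delta=\frac1{32}\min_{i\ne j}|q^{[i]}-q^{[j]}|$ (if $\oo=1$, take any $\delta>0$). There are constants $D_i>0$ such that, for every sufficiently small $T>0$, problem \eqref{eq} has a classical solution
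\begin{align*}
u(x,t)={}&\sum_{i=1}^{\oo}\bigg\{\mu_i^{-\frac32}U\Big(\frac{x-(\xi^{[i]},0)}{\mu_i}\Big)\eta\Big(\frac{x-q^{[i]}}{2\delta}\Big)+\Theta_{l_i}(x-q^{[i]},t)\,\eta\Big(\frac{x-q^{[i]}}{\delta}\Big)\\
&\qquad+O\Big(|\ln T|^{\frac32}(T-t)^{l_i}\eta\Big(\frac{x-q^{[i]}}{2\sqrt{T-t}}\Big)\Big)\bigg\}
+O\bigg(|\ln T|^{-\frac13}\langle x\rangle^{-2}\Big(1-\sum_{i=1}^{\oo}\eta\Big(\frac{x-q^{[i]}}{\sqrt{T-t}}\Big)\Big)\bigg),
\end{align*}
whose parameters $\mu_i\in C^1([0,T),\R_+)$ and $\xi^{[i]}\in C^1([0,T),\R^4)$ obey
\begin{equation}\label{par}
\big|\mu_i-D_i(T-t)^{2l_i+2}\big|+\big|(\xi^{[i]},0)-q^{[i]}\big|\le|\ln T|^{-\frac14}(T-t)^{2l_i+2}.
\end{equation}
The function $u(\cdot,0)$ is smooth on $\cHS$ and supported in $\bigcup_i\overline{B_5^+(q^{[i]},4\delta)}$. For each $i$,
\[
\|u(\cdot,t)\|_{L^\infty(B_5^+(q^{[i]},4\delta))}\sim(T-t)^{-3l_i-3}.
\]
\end{theorem}

\begin{remark}
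This is \cite[Theorem 1.1]{WYZZ} with slightly smaller errors. The powers of $|\ln T|$ there are $2,-\frac15,-\frac1{15}$ in place of our $\frac32,-\frac13,-\frac14$.
\end{remark}

We work within the parabolic gluing method of Cort\'azar, del Pino and Musso \cite{CDM} and D\'avila, del Pino and Wei \cite{DDW}. We keep the approximate solution of \cite{WYZZ}, and the orthogonality conditions of \cite{SWZ,WYZZ}. Both linear theories are different.

To state the inner one, let
\begin{equation}\label{VZ}
V(\tilde y)=f'(U(\tilde y,0))=\frac5{1+|\tilde y|^2},\qquad Z_j=\pp_{y_j}U\ \ (1\le j\le4),\qquad Z_5=\frac32U+y\cdot\nabla U,
\end{equation}
and write $Z=(Z_1,\dots,Z_5)$ and $\eta_R(y)=\eta(y/R)$. Given a bounded continuous function $k(\tilde y,\tau)$ on $\{|\tilde y|\le2R\}\times[0,\infty)$, define $c[k](\tau)\in\R^5$ by
\begin{equation}\label{c}
c_j[k](\tau)=-\Big(\int_{\HS}\eta_RZ_j^2\,dy\Big)^{-1}\int_{\R^4}\eta_RVk(\cdot,\tau)Z_j\,d\tilde y,\qquad 1\le j\le5.
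\end{equation}

\begin{prop}\label{inner}
There are $R_0\ge1$ and $Z_0\in C^\infty(\cHS)$ with the following property. For $R\ge R_0$ and $k$ as above, the damped problem
\begin{equation}\label{innereq}
\begin{cases}
\pp_\tau\phi=\Delta\phi-R^{-2}\phi+\eta_R\,c[k]\cdot Z&\mbox{ in }\HS\times(0,\infty),\\
-\pp_{y_5}\phi=V\phi+\eta_RVk&\mbox{ on }\pp\HS\times(0,\infty)
\end{cases}
\end{equation}
has a continuous weak solution $\phi=\phi[k]$, linear in $k$, such that $\phi(\cdot,0)$ is a multiple of $Z_0$ and
\begin{equation}\label{innerest}
\|\phi(\tau)\|_2+\|\phi(\tau)\|_\infty+\|\nabla\phi(\tau)\|_p\le C_pR^{\frac32}\sup|k|\qquad\mbox{for }\tau\ge0,\ 2<p<\infty.
\end{equation}
If a bounded sequence $k_n$ tends to $0$ locally uniformly, then so does $\phi[k_n]$ on $\cHS\times[0,\infty)$.
\end{prop}

\textbf{Main difficulties and novelties.}

$\bullet$ Energy estimates for the inner problem lose a power of $R$, as is already the case in \cite{CDM}. Sharp pointwise decay has been obtained by a blow-up argument with a Liouville theorem \cite{DDW,WYZZ}, or by gluing a second time inside the inner problem (see \cite{DDW} and, recently, \cite{HZ}). We accept the loss and prove no pointwise decay. We insert the term $-R^{-2}\phi$, and we cut off $\phi$ at the self-similar scale instead of at $|y|\sim R$. The outer problem must then absorb $R^{-2}\phi$, which is $O(R^{-1/2})$ in $L^2\cap L^\infty$ by \eqref{innerest}. Since $2<\frac52$, such a source has a uniformly small potential in dimension five.

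$\bullet$ The outer solution must vanish to order $2l_i$ at $(q^{[i]},T)$. In \cite{WYZZ}, following \cite{Har,ZZ}, this is achieved by spectral analysis in self-similar variables at each point, together with an adjustment of Taylor coefficients which removes the influence of the other points. We subtract Taylor polynomials directly from the heat kernel (Proposition \ref{outer}). This device is classical in the local theory of elliptic and parabolic equations \cite{Bers,AV}, and our estimate is a parabolic relative of Sawyer's weighted inequality \cite{Saw}. No barriers or Hermite expansions are needed.

$\bullet$ Proposition \ref{inner} asks for no H\"older bound on $k$, so we need no quantitative H\"older estimate for the outer solution. One fixed-point argument on $[0,T)$ replaces the three nested ones on shorter intervals, and the subsequent limit, in \cite{WYZZ}.

No result of the papers above is assumed. We use the Sobolev and trace inequalities, spherical harmonics, the basic existence and regularity theory of linear equations \cite{LSU}, and the Schauder--Tychonoff theorem.

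\medskip
{\bf Notations:}
\begin{itemize}
\item We identify $\pp\HS$ with $\R^4$, and $\tilde x$ with $(\tilde x,0)$. Integrals over $\R^4$ involve boundary values. A tilde denotes the first four components of a vector.
\item $\|\cdot\|_p$ is the norm of $L^p(\HS)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $B_5^+(q,r)=\{x\in\HS:|x-q|<r\}$, and $[\Delta,\zeta]w=2\nabla\zeta\cdot\nabla w+w\Delta\zeta$.
\item The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $q^{[i]},l_i,\delta,\eta$, on Lebesgue exponents and on orders of differentiation. They never depend on $T$, $R$ or the unknowns.
\end{itemize}

Section \ref{s2} contains the facts we need about the linearized operator and the heat kernel. Section \ref{s3} sets up the gluing system, and Section \ref{s4} proves Proposition \ref{inner}. Sections \ref{s5} and \ref{s6} estimate the parameters and the outer solution. Theorem \ref{main} is proved in Section \ref{s7}.

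\section{Preliminary}\label{s2}

\subsection{Kernels and the negative eigenvalue}

For $\zeta,\zeta'\in H^1(\HS)$ put
\[
(\zeta,\zeta')_V=\int_{\R^4}V\zeta\zeta'\,d\tilde y,\qquad B[\zeta,\zeta']=\int_{\HS}\nabla\zeta\cdot\nabla\zeta'\,dy-(\zeta,\zeta')_V,\qquad B[\zeta]=B[\zeta,\zeta].
\]
We recall the inequalities
\begin{equation}\label{sob}
\|\zeta\|_{L^2(\R^4)}^2\le2\|\zeta\|_2\|\nabla\zeta\|_2,\qquad \|\zeta\|_{10/3}+\|\zeta\|_{L^{8/3}(\R^4)}\lesssim\|\nabla\zeta\|_2 .
\end{equation}
The functions $U,Z_1,\dots,Z_5$ are $O(\langle y\rangle^{-3})$ and belong to $H^1(\HS)$. The spectral gap in Step 1 below is well known (compare \cite{Esc,DDS} and \cite[Section 7]{ZZZ}). We include its short proof.

\begin{lemma}\label{spec}
There are $\lambda_0<0$ and $Z_0\in H^1\cap W^{1,\infty}\cap C^\infty(\cHS)$ with $\|Z_0\|_2=1$ and $B[Z_0,\zeta]=\lambda_0\int_{\HS}Z_0\zeta$ for all $\zeta\in H^1(\HS)$. Moreover,
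\begin{equation}\label{coer}
\min_{b\in\R^5}\|\nabla(\zeta-b\cdot Z)\|_2^2\lesssim B[\zeta]\qquad\mbox{if }\zeta\in H^1(\HS),\ \int_{\HS}Z_0\zeta=0.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $e=(0,0,0,0,1)$. The inversion $I(y)=2|y+e|^{-2}(y+e)-e$ satisfies $|I|^2=1-4y_5|y+e|^{-2}$ and maps $\HS$ conformally onto the unit ball. In particular $\pp_{y_5}I=-2|y+e|^{-2}I$ on $\R^4$. Let $H$ be a homogeneous harmonic polynomial of degree $m$. The Kelvin transform $E=U\cdot(H\circ I)\in H^1(\HS)$ is harmonic, and $-\pp_{y_5}E=(3+2m)|y+e|^{-2}E$ on $\R^4$. Hence
\begin{equation}\label{stek}
\int_{\HS}\nabla E\cdot\nabla\zeta\,dy=\frac{3+2m}5\,(E,\zeta)_V\qquad\mbox{for }\zeta\in H^1(\HS).
\end{equation}
Degree $0$ gives $U$. Degree $1$ gives $Z_j=-\frac32UI_j$ for $j\le4$ and $Z_5=\frac32UI_5$, so that $B[Z_j,\cdot]=0$.

The measure $VU^2d\tilde y$ is a constant multiple of the pull-back by $I$ of the surface measure of $S^4$. Spherical harmonics therefore give functions $E_\alpha$, of degrees $m_\alpha$, whose traces form an orthonormal basis of $L^2(Vd\tilde y)$. By \eqref{stek} their gradients are orthogonal, and Bessel's inequality gives $\|\nabla\zeta\|_2^2\ge\sum_\alpha\frac{3+2m_\alpha}5(\zeta,E_\alpha)_V^2$. Thus $B[\zeta]\ge0$ if $(\zeta,U)_V=0$, and
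\begin{equation}\label{gap}
B[\zeta]\ge\tfrac27\|\nabla\zeta\|_2^2\qquad\mbox{if }(\zeta,U)_V=(\zeta,Z_1)_V=\dots=(\zeta,Z_5)_V=0.
\end{equation}

\textbf{Step 2.} By \eqref{sob}, $B[\zeta]\ge\frac12\|\nabla\zeta\|_2^2-C\|\zeta\|_2^2$. The form $(\zeta,\zeta)_V$ is sequentially weakly continuous on $H^1$, because $V$ tends to $0$ at infinity and the trace is locally compact. So $B$ attains its minimum $\lambda_0$ on $\{\zeta\in H^1:\|\zeta\|_2\le1\}$ at some $Z_0$. Since $B[U]<0$, we have $\lambda_0<0$ and $\|Z_0\|_2=1$. The asserted identity is the Euler--Lagrange equation, that is, $-\Delta Z_0=\lambda_0Z_0$ with $-\pp_{y_5}Z_0=VZ_0$. All derivatives of $V$ are bounded, so elliptic estimates on unit balls and half-balls give $Z_0\in W^{1,\infty}\cap C^\infty(\cHS)$.

\textbf{Step 3.} Since $B[Z_0]<0$, Step 1 gives $(Z_0,U)_V\ne0$. For $\zeta$ as in \eqref{coer} we can thus choose $a\in\R$, and then $b\in\R^5$, so that $\zeta'=\zeta-aZ_0-b\cdot Z$ satisfies the conditions in \eqref{gap}. As $B[Z_0,\zeta]=0$, we have $B[\zeta']=B[\zeta]+\lambda_0a^2$. Therefore
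\[
B[\zeta]\ge\tfrac27\|\nabla\zeta'\|_2^2+|\lambda_0|a^2\gtrsim\|\nabla(\zeta-b\cdot Z)\|_2^2.\qedhere
\]
\end{proof}

\subsection{Green's function in the half-space}\label{s22}

For $X=(x,t)$ and $Y=(z,s)$ in $\cHS\times\R$ with $t>s$, let
\[
G(X,Y)=[4\pi(t-s)]^{-\frac52}\Big(e^{-\frac{|x-z|^2}{4(t-s)}}+e^{-\frac{|x-(\tilde z,-z_5)|^2}{4(t-s)}}\Big),\qquad \bar G(X,Y)=(t-s)^{-\frac52}e^{-\frac{|x-z|^2}{8(t-s)}},
\]
and let $G=\bar G=0$ for $t\le s$. The Neumann kernel $G$ is smooth for $X\ne Y$. We use the metric $\rho(X,Y)=(|x-z|^2+|t-s|)^{1/2}$. Powers of $1+|x-z|^2/(t-s)$ can be absorbed by widening the Gaussian, so
\begin{equation}\label{DG}
|D_x^{\alpha}\pp_t^\iota G(X,Y)|\lesssim\rho(X,Y)^{-|\alpha|-2\iota}\,\bar G(X,Y),\qquad\mbox{and}\qquad \langle x-z\rangle^2G\lesssim\bar G\ \mbox{ if }t-s\le1.
\end{equation}
For $\theta=t-s>0$ and $1\le p\le\infty$, the inequalities of H\"older and Young give
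\begin{align}
\int_{\HS}\bar G|g|\,dz&\lesssim\theta^{-\frac5{2p}}\|g\|_p,&\int_{\R^4}\bar G|h|\,d\tilde z&\lesssim\theta^{-\frac12-\frac2p}\|h\|_{L^p(\R^4)},\label{hol}\\
\Big\|\int_{\HS}\nabla_xG\,g\,dz\Big\|_p&\lesssim\theta^{-\frac12}\|g\|_p,&\Big\|\int_{\R^4}\nabla_xG\,h\,d\tilde z\Big\|_p&\lesssim\theta^{-1+\frac1{2p}}\|h\|_{L^p(\R^4)}.\label{young}
\end{align}

We call $w$ a weak solution of $\pp_tw=\Delta w+g$, $-\pp_{x_5}w=h$ if, after even extension in $x_5$, the distribution $\pp_tw-\Delta w-g$ equals the measure $2h\,d\tilde x\,dt$ on $\{x_5=0\}$. Put
\[
\mathcal T[g,h](X)=\int_0^t\!\int_{\HS}G(X,Y)g(Y)\,dz\,ds+\int_0^t\!\int_{\R^4}G(X,Y)h(Y)\,d\tilde z\,ds.
\]
Suppose that $g\in L^\infty(0,t_1;L^3)$ and $h$ is bounded. Then $\mathcal T[g,h]$ is a weak solution with zero initial value. It is bounded and uniformly continuous on $\cHS\times[0,t_1]$, with a modulus depending only on $t_1$ and these two norms. Indeed, by \eqref{hol} the times with $t-s<\beta$ contribute $O(\beta^{1/6})$, and for $t-s\ge\beta/2$ the first derivatives of $G$ are bounded by $C(\beta)\bar G$. By uniqueness of bounded solutions of the heat equation, every bounded continuous weak solution satisfies Duhamel's formula
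\[
w(X)=\int_{\HS}G(X,(z,0))w(z,0)\,dz+\mathcal T[g,h](X).
\]
The same holds with any other initial time.

\section{Approximate solution and inner-outer gluing scheme}\label{s3}

Except in Section \ref{s4}, from now on $T$ is small and
\[
R=|\ln T|.
\]
Let $\mathcal P_i$ be the space of polynomials $P=\sum_{|\alpha|+2\iota<2l_i}a_{\alpha\iota}(x-q^{[i]})^\alpha(t-T)^\iota$ which are even in $x_5$ and solve the heat equation. We give it the norm $|P|=\max|a_{\alpha\iota}|$. If $l_i=0$, then $\mathcal P_i=\{0\}$.

Our unknowns are a function $\psi\in C(\cHS\times[0,T))$, polynomials $P_i\in\mathcal P_i$, and continuous functions $\mu_i$, $\xi^{[i]}$ on $[0,T)$ satisfying \eqref{par}. The constants $D_i$ and the size of $\psi$ and $P_i$ are fixed in Section \ref{s5}. Set
\begin{gather*}
y^{[i]}=\frac{x-\xi^{[i]}}{\mu_i},\qquad \tau_i(t)=\int_0^t\mu_i^{-2}\,ds,\qquad U_i=\mu_i^{-\frac32}U(y^{[i]}),\qquad \Theta^{[i]}=\Theta_{l_i}(x-q^{[i]},t),\\
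\eta_{1,i}=\eta\Big(\frac{x-q^{[i]}}\delta\Big),\qquad \eta_{2,i}=\eta\Big(\frac{x-q^{[i]}}{2\delta}\Big),\qquad \chi_i=\eta\Big(\frac{x-q^{[i]}}{\sqrt{T-t}}\Big).
\end{gather*}
By \eqref{par}, $\tau_i$ maps $[0,T)$ onto $[0,\infty)$, and each of the cut-off functions $\eta_R(y^{[i]})$, $\chi_i$, $\eta_{1,i}$, $\eta_{2,i}$ equals $1$ on the support of the preceding one. All four are even in $x_5$. Cut-off functions with different $i$ have disjoint supports. We seek a solution
\begin{equation}\label{ansatz}
u=\sum_{i=1}^{\oo}(\eta_{2,i}U_i+\Phi_i)+v,\qquad v=\sum_{i=1}^{\oo}\eta_{1,i}\Theta^{[i]}+\psi,\qquad \Phi_i=(T-t)^{l_i}\chi_i\,\phi_i(y^{[i]},\tau_i(t)).
\end{equation}

\textbf{The inner problems.} The functions $\phi_i$ are determined by the unknowns through Proposition \ref{inner}:
\begin{equation}\label{ki}
k_i(\tilde y,\tau_i(t))=(T-t)^{-l_i}v(\xi^{[i]}+\mu_i\tilde y,t),\qquad \phi_i=\phi[k_i],\qquad c^{[i]}(t)=c[k_i](\tau_i(t)).
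\end{equation}
Lemma \ref{parlem} will show that $k_i$ is bounded for $|\tilde y|\le 2R$.

\textbf{The orthogonal equations.} We require that $\mu_i,\xi^{[i]}$ be $C^1$ and that
\begin{equation}\label{ode}
(\dot\xi^{[i]},\dot\mu_i)=\mu_i^{\frac12}(T-t)^{l_i}c^{[i]}.
\end{equation}

\textbf{The outer problem.} We require
\begin{equation}\label{outereq}
\psi+\sum_{i=1}^{\oo}\eta_{1,i}P_i=\mathcal T[\mathcal G_1,\mathcal G_2],
\end{equation}
where
\begin{align}
\mathcal G_1&=\sum_{i=1}^{\oo}\Big\{[\Delta,\eta_{1,i}](\Theta^{[i]}-P_i)+[\Delta,\eta_{2,i}]U_i+(T-t)^{l_i}\mu_i^{-2}\Lambda_i\Big\},\label{G1}\\
\mathcal G_2&=f(u)-\sum_{i=1}^{\oo}\Big\{\eta_{2,i}f(U_i)+f'(U_i)\big(\Phi_i+\eta_R(y^{[i]})v\big)\Big\},\label{G2}
\end{align}
and, with $\eta_R$, $Z$, $\phi_i$ evaluated at $y=y^{[i]}$, $\tau=\tau_i(t)$,
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda_i={}&(\eta_{2,i}-\eta_R)\,c^{[i]}\cdot Z+R^{-2}\chi_i\phi_i+\mu_i^2\Big(\frac{l_i\chi_i}{T-t}-\pp_t\chi_i+\Delta_x\chi_i\Big)\phi_i\\
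&+\Big(2\mu_i\nabla_x\chi_i+\mu_i^{\frac32}(T-t)^{l_i}\chi_i\big(\tilde c^{[i]}+c_5^{[i]}y\big)\Big)\cdot\nabla_y\phi_i .
\end{aligned}
\end{equation}
No derivative of $\psi$, $\mu_i$ or $\xi^{[i]}$ occurs in $\mathcal G_1$ or $\mathcal G_2$.

\begin{lemma}\label{glue}
If \eqref{ode} and \eqref{outereq} hold, then $u$ is a weak solution of \eqref{eq}.
\end{lemma}

\begin{proof}
By \eqref{outereq}, $u=u_*+\mathcal T[\mathcal G_1,\mathcal G_2]$ with $u_*=\sum_i\{\eta_{2,i}U_i+\Phi_i+\eta_{1,i}(\Theta^{[i]}-P_i)\}$. By \eqref{ode},
\[
-\pp_tU_i=(T-t)^{l_i}\mu_i^{-2}c^{[i]}\cdot Z(y^{[i]}),\qquad -\pp_ty^{[i]}=\mu_i^{-\frac12}(T-t)^{l_i}\big(\tilde c^{[i]}+c_5^{[i]}y^{[i]}\big).
\]
By \eqref{innereq}, $(\Delta_y-\pp_\tau)\phi_i=R^{-2}\phi_i-\eta_Rc^{[i]}\cdot Z$. The product and chain rules now give $(\Delta-\pp_t)u_*=\mathcal G_1$.

On the boundary, $-\pp_{x_5}U_i=f(U_i)$ and $f'(U_i)=\mu_i^{-1}V(\tilde y^{[i]})$. So \eqref{innereq} and \eqref{ki} give $-\pp_{x_5}\Phi_i=f'(U_i)(\Phi_i+\eta_Rv)$, and hence $-\pp_{x_5}u_*=f(u)-\mathcal G_2$. These computations are valid for weak solutions, because the cut-off functions are smooth and even in $x_5$, and $(x,t)\mapsto(y^{[i]},\tau_i)$ is affine in $x$, is $C^1$ in $t$, and commutes with the reflection.
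\end{proof}

\section{Proof of Proposition \ref{inner}}\label{s4}

Fix $R_0\ge 1$ so that $\nu:=|\lambda_0|-R^{-2}\ge|\lambda_0|/2$ for $R\ge R_0$. The construction is linear in $k$, so we assume $|k|\le1$.

\textbf{Step 1: The right-hand side.} Since $VZ_j\in L^1(\R^4)$, we have $|c[k]|\lesssim1$. Define
\[
F_\tau(\zeta)=\int_{\HS}\eta_R\,(c[k](\tau)\cdot Z)\,\zeta\,dy+\int_{\R^4}\eta_RVk(\cdot,\tau)\,\zeta\,d\tilde y.
\]
By parity, $\int_{\HS}\eta_RZ_jZ_{j'}=0$ for $1\le j<j'\le5$. So \eqref{c} says that $F_\tau(Z_j)=0$ for $1\le j\le5$. By \eqref{sob},
\begin{equation}\label{F}
|F_\tau(\zeta)|\lesssim\Big(\|\eta_R\langle y\rangle^{-3}\|_{10/7}+\|\eta_R\langle\tilde y\rangle^{-2}\|_{L^{8/5}(\R^4)}\Big)\|\nabla\zeta\|_2\lesssim R^{\frac12}\|\nabla\zeta\|_2.
\end{equation}
Applying this to $\zeta-b\cdot Z$ and using \eqref{coer}, we obtain
\begin{equation}\label{FB}
|F_\tau(\zeta)|\le CR^{\frac12}B[\zeta]^{\frac12}\le B[\zeta]+C^2R\qquad\mbox{if }\int_{\HS}Z_0\zeta=0.
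\end{equation}

\textbf{Step 2: The $L^2$ estimate.} As in \cite{CDM}, the initial value is chosen to cancel the unstable mode:
\[
\phi(\cdot,0)=a_0Z_0,\qquad a_0=-\int_0^\infty e^{-\nu s}F_s(Z_0)\,ds.
\]
We solve the Cauchy problem for \eqref{innereq} by Picard iteration, treating $-R^{-2}\phi$ and $V\phi$ as sources for the Neumann problem. On a time interval of length $\beta\le1$, the iteration has Lipschitz constant $O(\beta^{1/2})$ in the supremum norm, by \eqref{hol}. The same is true in $C_\tau L^2\cap L^2_\tau H^1$, by the energy inequality and the first inequality in \eqref{sob}. We get a global solution. On bounded time intervals it is bounded, continuous and in the energy class, and
\begin{equation}\label{var}
\langle\pp_\tau\phi,\zeta\rangle+B[\phi,\zeta]+R^{-2}\int_{\HS}\phi\zeta\,dy=F_\tau(\zeta)\qquad\mbox{for }\zeta\in H^1(\HS).
\end{equation}
The iteration also gives $\sup_{\tau\le\tau_*}\|\phi(\tau)\|_\infty\le C(\tau_*)(|a_0|+\sup_{\tau\le\tau_*}|k|)$ for every $\tau_*$. Together with dominated convergence in the formula for $a_0$, this proves the last assertion of the proposition.

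Write $\phi=a(\tau)Z_0+\phi^\perp$ with $\int_{\HS}Z_0\phi^\perp=0$. Taking $\zeta=Z_0$ in \eqref{var} gives $a'=\nu a+F_\tau(Z_0)$. Hence, by \eqref{F},
\[
|a(\tau)|=\Big|\int_\tau^\infty e^{\nu(\tau-s)}F_s(Z_0)\,ds\Big|\lesssim R^{\frac12}.
\]
Taking $\zeta=\phi^\perp$ and using \eqref{FB} gives
\[
\frac12\frac d{d\tau}\|\phi^\perp\|_2^2+R^{-2}\|\phi^\perp\|_2^2=F_\tau(\phi^\perp)-B[\phi^\perp]\le C^2R.
\]
Since $\phi^\perp(0)=0$, we get $\|\phi^\perp\|_2^2\le C^2R^3$. Thus $\|\phi(\tau)\|_2\lesssim R^{3/2}$ for all $\tau\ge0$.

\textbf{Step 3: Smoothing.} Let $M(\tau)=\sup_{s\le\tau}\|\phi(s)\|_\infty<\infty$ and $0<\beta\le1$. Apply Duhamel's formula from the time $\max\{\tau-\beta,0\}$. If $\tau\ge\beta$, the initial term is $O(\beta^{-5/4}R^{3/2})$ by \eqref{hol} with $p=2$. If $\tau<\beta$, it is $O(|a_0|)$. We bound the sources by \eqref{hol} with $p=\infty$ and find
\[
M(\tau)\lesssim\beta^{-\frac54}R^{\frac32}+\beta^{\frac12}\big(M(\tau)+1\big).
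\]
A small fixed $\beta$ gives $M(\tau)\lesssim R^{3/2}$.

Let $2<p<\infty$. Since $V\in L^p(\R^4)$, the sources $-R^{-2}\phi+\eta_Rc[k]\cdot Z$ and $V(\phi+\eta_Rk)$ are now $O(R^{3/2})$ in $L^p(\HS)$ and $L^p(\R^4)$ respectively. Apply Duhamel's formula from the time $\max\{\tau-1,0\}$ and use \eqref{young}, whose singularities in $\theta$ are integrable. The gradient of the initial term has $L^p$ norm $O(\|\phi(\tau-1)\|_p)$ if $\tau\ge1$, and $O(|a_0|\|\nabla Z_0\|_p)$ if $\tau<1$. We obtain $\|\nabla\phi(\tau)\|_p\lesssim R^{3/2}$, which completes the proof of \eqref{innerest}.\qed

\section{Leading term of \texorpdfstring{$\mu_i$}{mu} and topology of the problem}\label{s5}

Integration by parts on $\R^4$ gives
\[
\int_{\R^4}VZ_5\,d\tilde y=\int_{\R^4}\Big(\frac52U^{\frac53}+\tilde y\cdot\nabla_{\tilde y}U^{\frac53}\Big)d\tilde y=-\frac32\int_{\R^4}U^{\frac53}\,d\tilde y<0.
\]
We may therefore define the positive constants
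\[
A=-\|Z_5\|_2^{-2}\int_{\R^4}VZ_5\,d\tilde y,\qquad D_i=\Big(\frac A{2l_i+2}\Big)^2.
\]
Let $Q_i=(q^{[i]},T)$ and $d_i(X)=\rho(X,Q_i)$. On $\cHS\times[0,T)$ we use the weight
\[
\omega(X)=\begin{cases}d_i(X)^{2l_i}&\mbox{ if }|x-q^{[i]}|\le\delta\mbox{ for some }i,\\ \langle x\rangle^{-2}&\mbox{ otherwise}.\end{cases}
\]
Directly from the definition, for every $i$,
\begin{equation}\label{om}
\omega\lesssim\langle x\rangle^{-2},\qquad \omega\lesssim d_i^{\,m}\ \ (0\le m\le2l_i),\qquad (T-t)^{l_i}+|\Theta^{[i]}|\lesssim\omega\ \ \mbox{ if }|x-q^{[i]}|\le4\delta.
\end{equation}

Let $\mathcal K$ be the set of all $\mathbf p=\big(\psi,(P_i,\mu_i,\xi^{[i]})_{i}\big)$ such that
\begin{equation}\label{K}
|\psi|\le R^{-\frac13}\omega,\qquad |P_i|\le1,\qquad \mu_i,\xi^{[i]}\mbox{ satisfy }\eqref{par}.
\end{equation}
It is a nonempty closed convex subset of the Fr\'echet space
\[
C(\cHS\times[0,T))\times\prod_{i=1}^{\oo}\Big(\mathcal P_i\times C([0,T),\R\times\R^4)\Big),
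\]
with the topology of locally uniform convergence. For $\mathbf p\in\mathcal K$ we define new parameters by integrating \eqref{ode} backwards from $T$:
\begin{equation}\label{newpar}
\hat\mu_i(t)=\Big(\frac12\int_t^T(T-s)^{l_i}c_5^{[i]}\,ds\Big)^2,\qquad \hat\xi^{[i]}(t)=q^{[i]}-\int_t^T\mu_i^{\frac12}(T-s)^{l_i}\tilde c^{[i]}\,ds.
\end{equation}

\begin{lemma}\label{parlem}
Let $T$ be small and $\mathbf p\in\mathcal K$. Then
\begin{equation}\label{kc}
k_i=-1+O(R^{-\frac13})\ \mbox{ for }|\tilde y|\le2R,\qquad \tilde c^{[i]}=O(R^{-\frac13}),\qquad c_5^{[i]}=-A+O(R^{-\frac13}).
\end{equation}
The functions $\hat\mu_i,\hat\xi^{[i]}$ are $C^1$ with derivatives $O(1)$, and they satisfy \eqref{par}. If they equal $\mu_i,\xi^{[i]}$, then \eqref{ode} holds.
\end{lemma}

\begin{proof}
If $x=\xi^{[i]}+\mu_i\tilde y$ and $|\tilde y|\le2R$, then $|x-q^{[i]}|^2\lesssim R^2T^3(T-t)$. At such points $\Theta^{[i]}=-(T-t)^{l_i}(1+O(R^2T^3))$ and $|\psi|\lesssim R^{-1/3}(T-t)^{l_i}$. This proves the estimate of $k_i$.

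By parity, $c_j[-1]=0$ for $j\le4$. Since $VZ_5=O(\langle\tilde y\rangle^{-5})$ and $Z_5^2=O(\langle y\rangle^{-6})$, we have $c_5[-1]=-A+O(R^{-1})$. As $|c[k]|\lesssim\sup|k|$, the rest of \eqref{kc} follows. Inserting \eqref{kc} in \eqref{newpar} bounds the derivatives and gives
\[
|\hat\mu_i-D_i(T-t)^{2l_i+2}|+|\hat\xi^{[i]}-q^{[i]}|\lesssim R^{-\frac13}(T-t)^{2l_i+2},
\]
which implies \eqref{par} for large $R$. Finally $c_5^{[i]}<0$, so $\frac d{dt}\hat\mu_i^{1/2}=\frac12(T-t)^{l_i}c_5^{[i]}$. This yields the last assertion.
\end{proof}

\section{A priori estimate of the outer problem}\label{s6}

\subsection{Heat potentials with prescribed vanishing}

To functions $g$ on $\HS\times(0,T)$ and $h$ on $\R^4\times(0,T)$ we associate the measure $dS=g\,dz\,ds+h\,d\tilde z\,ds$, so that $\mathcal T[g,h](X)=\int G(X,Y)\,dS(Y)$. We measure its size by the potential of $|S|/\omega$:
\[
\|(g,h)\|_*=\sup_{X\in\cHS\times[0,T]}\int\frac{\bar G(X,Y)}{\omega(Y)}\,d|S|(Y).
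\]
For $Y=(z,s)$ with $s<T$, consider the Taylor polynomial
\[
\Pi_i(X,Y)=\sum_{|\alpha|+2\iota<2l_i}\frac{D_x^\alpha\pp_t^\iota G(Q_i,Y)}{\alpha!\,\iota!}(x-q^{[i]})^\alpha(t-T)^\iota.
\]
Near $Q_i$, the formula for $G(\cdot,Y)$ defines a solution of the heat equation which is even in $x_5$. Each parabolically homogeneous part of its Taylor series inherits both properties. Hence $\Pi_i(\cdot,Y)\in\mathcal P_i$.

\begin{prop}\label{outer}
Let $T\le1$ and $\|(g,h)\|_*<\infty$. Then $P_i[g,h]:=\int\Pi_i(\cdot,Y)\,dS(Y)$ is a well-defined element of $\mathcal P_i$, and
\[
|P_i[g,h]|\lesssim\|(g,h)\|_*,\qquad \Big|\mathcal T[g,h]-\sum_{i=1}^{\oo}\eta_{1,i}P_i[g,h]\Big|\lesssim\|(g,h)\|_*\,\omega\quad\mbox{ in }\cHS\times[0,T).
\]
\end{prop}

\begin{proof}
By \eqref{DG} and \eqref{om},
\begin{equation}\label{coef}
|D_x^\alpha\pp_t^\iota G(Q_i,Y)|\lesssim\frac{\bar G(Q_i,Y)}{d_i(Y)^{|\alpha|+2\iota}}\lesssim\frac{\bar G(Q_i,Y)}{\omega(Y)}\qquad\mbox{for }|\alpha|+2\iota<2l_i.
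\end{equation}
This proves the assertions about $P_i[g,h]$. Put $N(X,Y)=G(X,Y)-\sum_j\eta_{1,j}(x)\Pi_j(X,Y)$. It remains to show that $\int|N(X,Y)|\,d|S|(Y)\lesssim\|(g,h)\|_*\,\omega(X)$.

\textbf{Case 1: $|x-q^{[i]}|>\delta$ for all $i$.} Then $\omega(Y)\lesssim\langle z\rangle^{-2}\lesssim\langle x-z\rangle^2\omega(X)$ and $\eta_{1,j}(x)\lesssim\omega(X)$. By \eqref{DG} and \eqref{coef},
\[
|N(X,Y)|\lesssim\frac{\omega(X)}{\omega(Y)}\Big(\bar G(X,Y)+\sum_{j=1}^{\oo}\bar G(Q_j,Y)\Big).
\]
Integration against $|S|$ gives the claim.

\textbf{Case 2: $|x-q^{[i]}|\le\delta$ for some $i$.} Now $N=G-\Pi_i$. Put $r=d_i(X)/d_i(Y)$ and
\[
X_\lambda=\big(q^{[i]}+\lambda(x-q^{[i]}),\,T-\lambda^2(T-t)\big),\qquad 0\le\lambda\le1,
\]
so that $d_i(X_\lambda)=\lambda d_i(X)$. We claim that
\begin{equation}\label{N}
|N(X,Y)|\lesssim r^{2l_i}\Big(\bar G(X,Y)+\bar G(Q_i,Y)+\int_0^1\bar G(X_\lambda,Y)\,d\lambda\Big).
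\end{equation}
This is clear if $l_i=0$. It is also clear if $r\ge\frac12$, since $|\Pi_i|\lesssim\sum_{m<2l_i}r^m\bar G(Q_i,Y)$ by the first inequality in \eqref{coef}.

Let $l_i\ge1$ and $r<\frac12$. Then $\rho(X_\lambda,Y)\ge d_i(Y)/2$, so $\gamma(\lambda)=G(X_\lambda,Y)$ is smooth on $[0,1]$, and $\Pi_i(X,Y)=\sum_{m<2l_i}\gamma^{(m)}(0)/m!$. The derivative $\gamma^{(2l_i)}(\lambda)$ is a fixed finite linear combination of terms
\[
\lambda^{|\alpha|+2\iota-2l_i}(x-q^{[i]})^\alpha(T-t)^\iota\,D_x^\alpha\pp_t^\iota G(X_\lambda,Y),\qquad |\alpha|+2\iota\ge2l_i.
\]
By \eqref{DG}, each of them is $O(r^{2l_i}\bar G(X_\lambda,Y))$. Taylor's formula with integral remainder gives \eqref{N}.

By \eqref{om}, $r^{2l_i}\lesssim\omega(X)/\omega(Y)$. The points $X_\lambda$ lie in $\cHS\times[0,T]$ and do not depend on $Y$. We integrate \eqref{N} against $|S|$ and conclude by Fubini's theorem.
\end{proof}

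\subsection{Estimates of \texorpdfstring{$\mathcal G_1$ and $\mathcal G_2$}{G1 and G2}}

Let $\kappa(\theta)=\min\{\theta^{-5/6},\theta^{-7/6}\}$, which is integrable on $(0,\infty)$.

\begin{lemma}\label{src}
Let $T$ be small and $\mathbf p\in\mathcal K$. For each $T'<T$, the norms of $\mathcal G_1$ in $L^\infty(0,T';L^3)$ and of $\mathcal G_2$ in $L^\infty(\R^4\times(0,T'))$ are bounded independently of $\mathbf p$. For $x\in\cHS$ and $0<s<t\le T$,
\begin{equation}\label{slice}
\int_{\HS}\bar G(X,Y)\frac{|\mathcal G_1(Y)|}{\omega(Y)}\,dz+\int_{\R^4}\bar G(X,Y)\frac{|\mathcal G_2(Y)|}{\omega(Y)}\,d\tilde z\lesssim\frac{R^{\frac52}}{\sqrt{t-s}}+R^{-\frac12}\sum_{i=1}^{\oo}\frac1{\mu_i(s)^2}\,\kappa\Big(\frac{t-s}{\mu_i(s)^2}\Big).
\end{equation}
Consequently $\|(\mathcal G_1,\mathcal G_2)\|_*\lesssim R^{-1/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Estimate of $\mathcal G_1$.} The commutators in \eqref{G1} are $O(1)$ and are supported in $\delta\le|x-q^{[i]}|\le4\delta$, where $\omega\sim1$.

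On the support of $\chi_i$ we have $\langle y^{[i]}\rangle\lesssim\sqrt{T-t}/\mu_i$. Also $\mu_i^{1/2}(T-t)^{l_i}\sim\mu_i/(T-t)$. Hence the coefficients of $\phi_i$ and $\nabla_y\phi_i$ in the last two terms of \eqref{Lam} are $O(\mu_i/\sqrt{T-t})=O(T^{3/2})$, and in particular $O(R^{-2})$. As $\Lambda_i$ vanishes for $|x-q^{[i]}|>4\delta$, \eqref{om} and \eqref{kc} give
\begin{equation}\label{G1est}
\frac{|\mathcal G_1|}\omega\lesssim1+\sum_{i=1}^{\oo}\mu_i^{-2}g_i(y^{[i]},\tau_i),\qquad g_i=|y|^{-3}\1_{|y|\ge R}+R^{-2}\big(|\phi_i|+|\nabla\phi_i|\big).
\end{equation}
By \eqref{innerest}, $\|g_i(\tau)\|_p\lesssim R^{-3+5/p}+R^{-1/2}\lesssim R^{-1/2}$ for $2<p<\infty$.

\textbf{Step 2: Estimate of $\mathcal G_2$.} Write $u=W+w$ with $W=\sum_i\eta_{2,i}U_i$. By \eqref{om} and \eqref{innerest}, $|v|\lesssim\omega$ and $|w|\lesssim R^{3/2}\omega$. The properties of the cut-off functions turn \eqref{G2} into
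\[
\mathcal G_2=\big[f(W+w)-f(W)-f'(W)w\big]+\sum_{i=1}^{\oo}\big(\eta_{2,i}^{5/3}-\eta_{2,i}\big)f(U_i)+\sum_{i=1}^{\oo}\big(\eta_{2,i}^{2/3}-\eta_R(y^{[i]})\big)f'(U_i)v.
\]
Since $f'$ is H\"older continuous with exponent $\frac23$ and $\omega\lesssim1$, the bracket is $O(|w|^{5/3})=O(R^{5/2}\omega)$. The first sum is $O(\omega)$, as for the commutators. Therefore
\begin{equation}\label{G2est}
\frac{|\mathcal G_2|}\omega\lesssim R^{\frac52}+\sum_{i=1}^{\oo}\mu_i^{-1}h_R(\tilde y^{[i]}),\qquad h_R=V\1_{|\tilde y|\ge R},
\end{equation}
and $\|h_R\|_{L^p(\R^4)}\lesssim R^{-2+4/p}\le R^{-1/2}$ for $p\ge3$. Since $\mathcal G_1$ is supported in a fixed bounded set, \eqref{G1est} and \eqref{G2est} imply the first assertion of the lemma.

\textbf{Step 3: The potentials.} By \eqref{hol} with $p=\infty$, the constant terms in \eqref{G1est} and \eqref{G2est} contribute $O(R^{5/2}(t-s)^{-1/2})$ to \eqref{slice}. Put $\mu=\mu_i(s)$ and $\theta=(t-s)/\mu^2$. By \eqref{hol} and scaling, the terms containing $g_i$ and $h_R$ contribute at most constant multiples of
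\[
\mu^{-2}\theta^{-\frac5{2p}}\|g_i\|_p\qquad\mbox{and}\qquad\mu^{-2}\theta^{-\frac12-\frac2p}\|h_R\|_{L^p(\R^4)}.
\]
Take $p=3$ and $p=\frac{15}7$ in the first expression, and $p=6$ and $p=3$ in the second. Both contributions are then $O(R^{-1/2}\mu^{-2}\kappa(\theta))$, which proves \eqref{slice}.

It remains to integrate in $s$. Where $t-s\le T-t$ we have $\mu_i(s)\sim\mu_i(t)$, so the integral of $\mu^{-2}\kappa(\theta)$ over this range is $O(\int_0^\infty\kappa)=O(1)$. Where $t-s>T-t$ we have $t-s>(T-s)/2$, so
\[
\mu^{-2}\kappa(\theta)\lesssim\mu^{\frac13}(T-s)^{-\frac76}\lesssim(T-s)^{-\frac12}.
\]
Thus $\|(\mathcal G_1,\mathcal G_2)\|_*\lesssim R^{5/2}\sqrt T+R^{-1/2}\lesssim R^{-1/2}$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{s7}

\subsection{Solving the gluing system}

For $\mathbf p\in\mathcal K$ define $\mathcal F(\mathbf p)=\big(\hat\psi,(\hat P_i,\hat\mu_i,\hat\xi^{[i]})_i\big)$ by \eqref{newpar} and
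\[
\hat P_i=P_i[\mathcal G_1,\mathcal G_2],\qquad \hat\psi=\mathcal T[\mathcal G_1,\mathcal G_2]-\sum_{i=1}^{\oo}\eta_{1,i}\hat P_i.
\]

\begin{lemma}\label{fix}
For every sufficiently small $T$, the map $\mathcal F$ has a fixed point in $\mathcal K$.
\end{lemma}

\begin{proof}
The Schauder--Tychonoff theorem states that a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself has a fixed point if its image is relatively compact. We check these hypotheses.

\textbf{Step 1: Invariance.} Proposition \ref{outer} and Lemma \ref{src} give $|\hat\psi|\le CR^{-1/2}\omega$ and $|\hat P_i|\le CR^{-1/2}$. With Lemma \ref{parlem}, this shows that $\mathcal F(\mathbf p)$ satisfies \eqref{K} when $T$ is small. We now fix such a $T$.

\textbf{Step 2: Compactness.} By Subsection \ref{s22} and the first assertion of Lemma \ref{src}, the functions $\hat\psi$ are equicontinuous on $\cHS\times[0,T']$ for every $T'<T$. The functions $\hat\mu_i,\hat\xi^{[i]}$ are uniformly Lipschitz, and $\mathcal P_i$ is finite dimensional. So $\mathcal F(\mathcal K)$ lies in $\mathcal K$ and is relatively compact by the Arzel\`a--Ascoli theorem.

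\textbf{Step 3: Continuity.} Let $\mathbf p_n\to\mathbf p$ in $\mathcal K$. By Step 2 it suffices to prove that $\mathcal F(\mathbf p_n)\to\mathcal F(\mathbf p)$ pointwise. Below, ``converges'' means that the object built from $\mathbf p_n$ tends to the one built from $\mathbf p$.

The increasing homeomorphisms $\tau_i:[0,T)\to[0,\infty)$ converge locally uniformly, and so do their inverses. Hence $k_i$ and $c^{[i]}$ converge boundedly and locally uniformly. By dominated convergence, $\hat\mu_i$ and $\hat\xi^{[i]}$ converge. By Proposition \ref{inner}, $\phi_i$ converges locally uniformly. By interior parabolic estimates, $\nabla\phi_i$ is continuous and converges locally uniformly in the open set $\HS\times(0,\infty)$. So $\mathcal G_1$ and $\mathcal G_2$ converge pointwise in $\HS\times(0,T)$ and $\R^4\times(0,T)$ respectively.

The value $\mathcal T[\mathcal G_1,\mathcal G_2](X)$ and the coefficients of $\hat P_i$ are integrals of $\mathcal G_1,\mathcal G_2$ against $G(X,Y)$ and $D_x^\alpha\pp_t^\iota G(Q_i,Y)$. For each fixed $s$ the spatial integrals converge. Indeed, $\mathcal G_1(\cdot,s)$ is bounded in $L^3$ and so converges weakly, while $\mathcal G_2(\cdot,s)$ converges boundedly. By \eqref{coef} and $\omega\lesssim1$, these spatial integrals are dominated by the right-hand side of \eqref{slice}, with $t=T$ in the case of $\hat P_i$. Replacing $\mu_i(s)$ there by the comparable function $(T-s)^{2l_i+2}$, we get an integrable majorant independent of $n$. Dominated convergence in $s$ shows that $\hat P_i$ and $\hat\psi(X)$ converge.
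\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take a fixed point of $\mathcal F$ and define $u$ by \eqref{ansatz}. Then \eqref{outereq} holds. By Lemma \ref{parlem}, $\mu_i$ and $\xi^{[i]}$ are $C^1$ and satisfy \eqref{par} and \eqref{ode}. By Lemma \ref{glue}, $u$ is a weak solution of \eqref{eq}. It is bounded and continuous on $\cHS\times[0,T']$ for each $T'<T$.

Since $\mathcal T[\mathcal G_1,\mathcal G_2]$ vanishes at $t=0$, there are constants $a_i$ such that
\[
u(\cdot,0)=\sum_{i=1}^{\oo}\Big\{\eta_{2,i}U_i+a_i\chi_iZ_0(y^{[i]})+\eta_{1,i}(\Theta^{[i]}-P_i)\Big\}\Big|_{t=0}.
\]
This function is smooth on $\cHS$ and supported in $\bigcup_i\overline{B_5^+(q^{[i]},4\delta)}$. By Duhamel's formula, $u$ is the sum of the Neumann heat flow of $u(\cdot,0)$ and the single-layer potential $\mathcal T[0,f(u)]$. The density $f(u)$ is bounded for $t\le T'$, so $u$ is H\"older continuous there, and hence so is $f(u)$. The regularity of single-layer potentials \cite[Chapter IV]{LSU} then shows that $u$ is a classical solution for $0<t<T$.

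Next,
\[
u-\sum_{i=1}^{\oo}\big(\eta_{2,i}U_i+\eta_{1,i}\Theta^{[i]}\big)=\sum_{i=1}^{\oo}(\Phi_i+\chi_i\psi)+\Big(1-\sum_{i=1}^{\oo}\chi_i\Big)\psi.
\]
On the support of $\chi_i$ we have $\omega\lesssim(T-t)^{l_i}$. So \eqref{innerest}, \eqref{om} and \eqref{K} give
\[
|\Phi_i+\chi_i\psi|\lesssim R^{\frac32}(T-t)^{l_i}\,\eta\Big(\frac{x-q^{[i]}}{2\sqrt{T-t}}\Big),\qquad |\psi|\lesssim R^{-\frac13}\langle x\rangle^{-2}.
\]
As $R=|\ln T|$, this is the expansion in the theorem.

Finally, $u=\eta_{2,i}U_i+O(R^{3/2})$ in $B_5^+(q^{[i]},4\delta)$, and the supremum of $\eta_{2,i}U_i$ there is $3^{3/2}\mu_i^{-3/2}\sim(T-t)^{-3l_i-3}$. Since $(T-t)^{-3l_i-3}\ge T^{-3}$, which is much larger than $R^{3/2}$, the stated blow-up rate follows.\qed

\end{document}
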